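\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Rk}{\mathrm{Rk}}
\newcommand{\Cert}{\mathrm{Cert}}
\newcommand{\IL}{\mathsf{IL}}
\newcommand{\Q}{\mathsf{Q}}
\begin{document}

\title{Model-theoretic characterization of intuitionistic formulas beyond first-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} By a theorem of Olkhovikov, the asimulation-invariant first-order formulas are exactly the intuitionistic ones. We determine how far first-order definability can be replaced here by compactness. An arbitrary invariant class of Kripke models is shown to be intuitionistically definable iff it and its complement are compact for intuitionistic formulas together with one fixed classical sentence. In the propositional case this sentence is not needed: for logics closed under renaming, countable compactness and invariance characterize intuitionistic logic, without the Tarski union property. In the predicate case it is needed. We construct a monadic quantifier that properly extends intuitionistic predicate logic and keeps invariance, compactness, the L\"owenheim--Skolem property and recursive enumerability.
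\end{quote}

Van Benthem's characterization theorem identifies modal logic with the bisimulation-invariant part of first-order logic. Olkhovikov found its intuitionistic counterparts, with asimulations in place of bisimulations, for propositional logic in \cite{Ol1} and for predicate logic in \cite{Ol2}. The predicate theorem holds over all models and over every first-order definable class of models \cite[Theorems 4 and 6]{Ol2}.

In modal logic the assumption that the formula is first-order was later weakened. It is enough that the formula belongs to a compact logic with suitable closure properties \cite{vB,BCV}, and the same is true of first-order modal logic with constant domains and arbitrary accessibility \cite{ZP}. For the global modality and for transitive frames, the Lindstr\"om theorems of \cite{OP,En} also assume the \emph{Tarski union property} (TUP): the union of an elementary $\omega$-chain is an elementary extension of its members. See \cite{Ot} for a recent survey. The strongest intuitionistic results known to us are of this second kind. Badia and Olkhovikov \cite{BO} proved that propositional intuitionistic logic has no proper extension with compactness, TUP and invariance under asimulations. With Zoghifard they proved the same for predicate logic \cite{OBZ}. The problem of replacing TUP is raised, for the bi-intuitionistic analogue, in \cite{OB}.

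The statement one would most like to have is that compactness and invariance suffice. We prove it for propositional logic and refute it for predicate logic. We also show that in the predicate case TUP can be traded for a single classical sentence.

Section \ref{S:Prel} fixes the notation. Section \ref{S:Pred} extends the theorems of \cite{Ol2} from first-order formulas to arbitrary classes of models (Theorem \ref{T:pred}). Section \ref{S:Prop} removes TUP in the propositional case (Theorem \ref{T:prop}). Section \ref{S:Main} constructs the compact extension of predicate logic (Theorem \ref{T:main}), and Section \ref{S:End} lists some remaining questions.

\section{Preliminaries}\label{S:Prel}

Intuitionistic formulas do not contain identity, and nullary letters are allowed. As in \cite{Ol2}, a \emph{model} is a classical structure with binary relations $R$ (accessibility) and $E$ (existence), and with an $(n+1)$-ary relation for each $n$-ary letter. We put $D_w=\{a\mid E(w,a)\}$. We write $w\Vdash\varphi(\bar a)$ when the standard translation of $\varphi$ is true of $w,\bar a$, and otherwise say that $w$ \emph{refutes} $\varphi(\bar a)$. Thus $\to$ and $\forall$ look at the $R$-successors of $w$, while $\exists$ ranges over $D_w$. A \emph{point} is a triple $(M,w,\bar a)$, and its \emph{theory} $\Th(M,w,\bar a)$ is the set of intuitionistic formulas forced there. All points in a given class have the same vocabulary and the same length of $\bar a$.

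In a \emph{Kripke model}, $R$ is a partial order $\le$ on the set of worlds, the sets $D_w$ are non-empty and increasing, and atoms are persistent and hold only of existing objects. A Kripke point has $\bar a\in D_w$. \emph{Everything we say about Kripke models may be read either for all of them or for those with constant domain.}

\begin{definition}[\cite{Ol2}]
An asimulation from $(M,w_0,\bar a_0)$ to $(N,v_0,\bar b_0)$, where $M$ and $N$ are taken disjoint, is a relation $A$ linking tuples of either model to tuples of the other, such that $(w_0;\bar a_0)A(v_0;\bar b_0)$ and, whenever $(w;\bar a)A(v;\bar b)$:
\begin{enumerate}
\item[(A1)] every atomic intuitionistic formula true of $(w;\bar a)$ is true of $(v;\bar b)$;
\item[(A2)] if $vRv'$, then for some $w'$ with $wRw'$ the tuples $(w';\bar a)$ and $(v';\bar b)$ are linked in both directions;
\item[(A3)] if $a\in D_w$, then $(w;\bar a,a)A(v;\bar b,b)$ for some $b\in D_v$;
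\item[(A4)] if $vRv'$ and $b\in D_{v'}$, then $(w';\bar a,a)A(v';\bar b,b)$ for some $w',a$ with $wRw'$ and $a\in D_{w'}$.
\end{enumerate}
\end{definition}

A class of points, or a formula, is \emph{invariant} if it is preserved along asimulations. Intuitionistic formulas are invariant \cite{Ol2}, and the same induction covers infinite conjunctions and disjunctions. Two points are \emph{equivalent} if there are asimulations both ways. A Kripke point is equivalent to its restriction to the successors of its world, so we may take it to be rooted. Invariant classes of Kripke points are closed under passing to successors.

A \emph{signed} formula is a formula or its classical negation. A logic is \emph{compact} if every finitely satisfiable set of its signed formulas is satisfiable, as in \cite{BO}. We need the same notion for a single class.

\begin{definition}
Let $C$ be a class of $\Theta$-points. A set of formulas, possibly in a larger vocabulary, is $C$-satisfiable if it holds at a point whose $\Theta$-reduct is in $C$. The class $C$ is compact for a collection $\Phi$ of formulas if every finitely $C$-satisfiable subset of $\Phi$ is $C$-satisfiable.
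\end{definition}

When we work with Kripke models, the expansions in this definition are Kripke models too.

Call a Kripke model \emph{saturated} if the following hold for every world $w$ and all $\bar a\in D_w$.
\begin{enumerate}
\item[(S1)] A set of signed intuitionistic formulas in $\bar a,y$ is realized by some $v\ge w$ and $y\in D_v$ whenever its finite subsets are.
\item[(S2)] A set of intuitionistic formulas in $\bar a,y$ is forced at $w$ for some $y\in D_w$ whenever its finite subsets are.
\end{enumerate}

\begin{lemma}\label{L:HM}
Suppose that $\Th(M,w,\bar a)\subseteq\Th(N,v,\bar b)$, and that $M,N$ are both $\omega$-saturated, or are both saturated Kripke models. Then there is an asimulation from the first point to the second.
\end{lemma}
\begin{proof}
The first case is \cite[Lemma 7]{Ol2}, and the second has the same proof. Let $A$ be inclusion of theories. For (A2), a finite part of the signed theory of $(v';\bar b)$ gives an implication refuted at $(v;\bar b)$, hence at $(w;\bar a)$, and (S1) applies. For (A3) use existentially quantified conjunctions and (S2). For (A4) use universally quantified disjunctions and (S1).
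\end{proof}

\begin{lemma}\label{L:sep}
Let $C,C'$ be classes of $\Theta$-points that are compact for signed intuitionistic $\Theta$-formulas. Either some intuitionistic formula holds throughout $C$ and fails throughout $C'$, or $\Th(p)\subseteq\Th(p')$ for some $p\in C$ and $p'\in C'$.
\end{lemma}
\begin{proof}
Suppose the second alternative fails. For $p'\in C'$, no point of $C$ refutes all the formulas refuted at $p'$. So a finite disjunction $\varphi_{p'}$ of these holds throughout $C$. No point of $C'$ forces all the $\varphi_{p'}$, so a finite conjunction of them fails throughout $C'$.
\end{proof}

\section{Characterization of intuitionistic predicate formulas via compactness}\label{S:Pred}

In this section $\Theta$ is countable. The plan is to write down axioms, in a larger vocabulary, all of whose models are saturated. With all of first-order logic available this is routine, and the outcome is a variant of Lindstr\"om's characterization of first-order logic by compactness and partial isomorphisms (see \cite{BCV}).

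\begin{lemma}\label{L:FO}
If $C$ is compact for first-order formulas, then every point of $C$ has the same theory as an $\omega$-saturated point of $C$.
\end{lemma}
\begin{proof}
For each sequence of first-order $\Theta$-formulas $\chi_l(\bar u,v)$, $l\in\omega$, take a new function symbol $f$ and the axioms
\[
\forall\bar u\Big(\exists v\bigwedge_{l\le k}\chi_l(\bar u,v)\to\bigwedge_{l\le k}\chi_l(\bar u,f(\bar u))\Big)\qquad(k\in\omega).
\]
Any model can be expanded to satisfy finitely many of them: let $f(\bar u)$ satisfy as long an initial segment of the sequence as possible, up to the largest $k$ involved. Hence the axioms are $C$-satisfiable together with the signed theory of the given point. The $\Theta$-reduct of any model of the axioms is $\omega$-saturated.
\end{proof}

On Kripke models far less is needed. Take unary letters $U,V\notin\Theta$, and let $\nu$ be the classical statement
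\begin{quote}
every successor $v$ of the present world has an object $z\in D_v$ with $v\Vdash U(z)$ and $v\nVdash V(z)$.
\end{quote}
We think of $z$ as a name of $v$. Objects are also used as names of worlds in \cite{ZP}.

\begin{lemma}\label{L:nu}
Let $C$ be a class of Kripke points that is closed under equivalence and compact for the collection consisting of $\nu$ and the signed intuitionistic formulas. Then every point of $C$ has the same theory as a saturated point of $C$.
\end{lemma}
\begin{proof}
Consider a sequence of pairs of $\Theta$-formulas $\alpha_k(\bar x,y),\beta_k(\bar x,y)$ in which $\alpha_0=\top$, $\beta_0=\bot$, $\alpha_{k+1}$ implies $\alpha_k$, and $\beta_k$ implies $\beta_{k+1}$. For each such sequence take new letters $X,Y,Z$ with arguments $z,\bar x,y$. Let $T$ consist of $\nu$ and the intuitionistic universal closures of all the formulas
\begin{align*}
&U(z)\wedge\forall y(X\to Y)\to V(z),\\
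&U(z)\to V(z)\vee\forall y(\alpha_k\to\beta_k)\vee\forall y((X\to\alpha_k)\wedge(\beta_k\to Y)),\\
&U(z)\to V(z)\vee\exists yZ,\\
&U(z)\wedge\exists y\,\alpha_k\to V(z)\vee\forall y(Z\to\alpha_k).
\end{align*}
A rooted model of $T$ has a saturated $\Theta$-reduct. Indeed, let $z$ name $w$. If $w$ refutes every $\forall y(\alpha_k\to\beta_k)$, the first axiom gives a successor and an object satisfying $X$ but not $Y$. By the second axiom they satisfy every $\alpha_k$ and no $\beta_k$. This is (S1), and the last two axioms give (S2) in the same way.

It remains to satisfy finite parts of $T$ at a point equivalent to a given rooted point. Replace each object $d$ by indistinguishable copies $(d,w)$, one for each world $w$, existing where $d$ did. The result is equivalent to the given point. Fix an object $d_0$ of the root and put $z_w=(d_0,w)$. Let $U(z_w)$ hold at the worlds $\ge w$ and $V(z_w)$ at the worlds $>w$.

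Suppose the finite part only involves indices $k\le m$. For $\bar a\in D_w$, let $k\le m$ be largest such that $w$ refutes $\forall y(\alpha_k\to\beta_k)(\bar a)$, and let $l\le m$ be largest such that $w\Vdash\exists y\,\alpha_l(\bar a)$. At all worlds, interpret $X,Y,Z$ on the arguments $z_w,\bar a,y$ as $\alpha_k(\bar a,y)$, $\beta_k(\bar a,y)$ and $\alpha_l(\bar a,y)$ respectively. Let all other new atoms be false. These interpretations are persistent. The axioms hold because $w$ is the only world that forces $U(z_w)$ and refutes $V(z_w)$.
\end{proof}

\begin{theorem}\label{T:pred}
Let $K$ be a class of $\Theta$-points and let $C\subseteq K$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\Phi$ is the collection of first-order formulas, and $K$ is compact for $\Phi$.
\item[(b)] $\Phi$ consists of $\nu$ and the signed intuitionistic formulas, and $K$ is the class of Kripke points.
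\end{enumerate}
Then $C$ is defined within $K$ by an intuitionistic formula iff $C$ is invariant within $K$ and both $C$ and $K\setminus C$ are compact for $\Phi$.
\end{theorem}
\begin{proof}
Necessity follows from the invariance of intuitionistic formulas and the compactness of $K$. Conversely, suppose $C$ satisfies the conditions and is not definable. Lemma \ref{L:sep} gives $p\in C$ and $p'\in K\setminus C$ with $\Th(p)\subseteq\Th(p')$. By Lemma \ref{L:FO} or Lemma \ref{L:nu}, we may assume that Lemma \ref{L:HM} applies to them. The resulting asimulation contradicts invariance.
\end{proof}

When $K$ and $C$ are first-order definable, the compactness conditions are automatic, and case (a) gives Theorems 4 and 6 of \cite{Ol2}. Case (b) shows that in any compact logic on Kripke models that contains intuitionistic logic and can express $\nu$, the invariant formulas are exactly the intuitionistic ones. This covers every compact extension of first-order $\mathsf{S4}$, and it requires neither TUP nor closure under connectives or quantifiers.

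\section{Criterion for propositional vocabularies}\label{S:Prop}

In this section the vocabulary is a finite list $\bar p$ of nullary letters, and all models are Kripke models. Objects play no role, and a symmetric asimulation is an ordinary bisimulation. No names are available, so we cannot axiomatize saturation as above and need a different argument.

Let $\bar p'$ be a disjoint copy of $\bar p$, and let $\varphi'$ be the copy of $\varphi$. A $(\bar p,\bar p')$-point has two reducts, both of which we regard as $\bar p$-points.

\begin{definition}
A class $C$ of $\bar p$-points is doubly compact if the class of $(\bar p,\bar p')$-points with first reduct in $C$ and second reduct outside $C$ is compact for signed intuitionistic $(\bar p,\bar p')$-formulas.
\end{definition}

The \emph{$n$-type} of a world is the set of formulas forced there in which $\to$ is nested at most $n$ deep. Up to equivalence there are finitely many such formulas. So there are finitely many $n$-types, and for each $n$-type $\tau$ there are formulas $\alpha_\tau,\beta_\tau$ with the following properties. A world forces $\alpha_\tau$ iff its $n$-type includes $\tau$. Its $n$-type equals $\tau$ iff it also refutes $\beta_\tau$.

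The \emph{depth} of a theory is the supremum of the sizes of chains of theories that include it. The depth of a world is that of its theory. We use two standard facts about finitely generated canonical models (see \cite[Chapter 8]{CZ} or \cite[Chapter 3]{Be}).
\begin{enumerate}
\item[(F1)] There are finitely many theories of depth at most $d$, and they are exactly those containing a certain formula $\delta_d$.
\item[(F2)] A theory of depth greater than $d$ is included in one of depth $d+1$.
\end{enumerate}
By (F1), a theory $t$ of finite depth is the only theory containing $\alpha$ and omitting $\beta$, for suitable $\alpha,\beta$. A world whose theory is included in $t$ refutes $\alpha\to\beta$, and therefore has a successor with theory $t$. In particular, worlds with the same theory of finite depth are bisimilar.

The next lemma says that certain deep worlds can be deleted without $C$ noticing. Building a model out of pairs of worlds with bounded agreement is familiar from semantic proofs of uniform interpolation \cite{GZ,Vi}.

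Fix a theory $t$, numbers $1\le d_0<d_1<\cdots$, and $n$-types $\tau_n$ such that $\tau_{n+1}$ restricts to $\tau_n$. Assume that in rooted models with theory $t$,
\begin{equation}\label{E:star}
\text{every world of depth $>d_n$ that forces $\alpha_{\tau_n}$ has $n$-type $\tau_n$.}
\end{equation}
Given such a model $M$ and a number $m$, let $M_m$ be obtained by deleting the worlds that force $\alpha_{\tau_m}$ and have depth greater than $d_m+1$. If the root is deleted, take as the new distinguished world a successor of depth $d_m+1$, whose theory is chosen depending on $t$ and $m$ only.

\begin{lemma}\label{L:cap}
\begin{enumerate}
\item The worlds of $M_m$ keep their $m$-types, and those of depth at most $d_m+1$ keep all their successors.
\item The theory of the distinguished world of $M_m$ depends only on $t$ and $m$.
\item If $C$ is invariant and doubly compact, then for all large $m$ we have $M\in C$ iff $M_m\in C$.
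\end{enumerate}
\end{lemma}
\begin{proof}
(1) A deleted world has a successor of depth $d_m+1$. This successor is kept, and by \eqref{E:star} both worlds have $m$-type $\tau_m$. So $m$-types are preserved, by induction on formulas. The second assertion holds because depth does not increase upwards.

(2) Whether the root is deleted depends only on $t$. If it is, the claim follows from (1). Otherwise define a translation $*$ that fixes letters and $\bot$, commutes with $\wedge,\vee$, and has
\[
(\varphi\to\psi)^*=(\varphi^*\to\psi^*\vee\alpha_{\tau_m})\wedge(\varphi^*\wedge\delta_{d_m+1}\to\psi^*).
\]
A kept world forces $\varphi$ in $M_m$ iff it forces $\varphi^*$ in $M$.

(3) Let $T$ say that both reducts have theory $t$, and let it also contain
\[
\varphi\to\varphi'\vee(\delta_{d_n}\wedge\delta'_{d_n}),\qquad
\varphi'\to\varphi\vee(\delta_{d_n}\wedge\delta'_{d_n})
\]
for every $n$ and every $\varphi$ in which $\to$ is nested at most $n$ deep.

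\emph{The two reducts of a rooted model of $T$ are bisimilar.} Relate $x$ in the first reduct to $y$ in the second if they have the same theory and either $x=y$ or this theory has finite depth. Let $x$ be related to $y$, and let $z\ge x$. If $z$ has finite depth in the first reduct, then $y$ has a successor with that theory in the second. Otherwise $x=y$, and $T$ makes the two theories of $z$ equal, so $z$ is related to itself. The other direction is symmetric.

\emph{Each finite part of $T$ has, for all large $m$, a model whose reducts are bisimilar to $M$ and $M_m$.} Let $S$ be the set of worlds of $M$ forcing $\alpha_{\tau_m}$. Let $h(x)$ be the number of $n\le m$ such that $x$ has depth greater than $d_n$ in $M$. By (F2), every value $\le h(x)$ is taken by $h$ at a kept successor of $x$. Put
\[
L=\{(x,x)\mid x\in M_m\}\cup\{(x,y)\mid x\in S,\ y\in S\cap M_m,\ h(x)=h(y)\}.
\]
Order $L$ coordinatewise, and read $\bar p$ from the first coordinate and $\bar p'$ from the second. The pair of distinguished worlds belongs to $L$.

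Both projections are bisimulations. From a pair $(x,x)$, a move to a kept world is copied. A move to a deleted world is answered by a kept successor of that world with the same value of $h$. From a pair of the second kind, a move in either coordinate is answered by a kept successor in the other with the same value of $h$; all these worlds lie in the upset $S$.

Now let $n\le m$ and $(x,y)\in L$. If $x=y$, the two reducts have the same $n$-type at this pair, by (1). Otherwise $h(x)=h(y)$. Then either $x,y$ both have depth at most $d_n$, or both have $n$-type $\tau_n$ by \eqref{E:star}. By (1), this remains true when $y$ is evaluated in $M_m$. At the distinguished pair both reducts have the $m$-type given by $t$. So $L$ satisfies the given finite part of $T$ once $m$ is large.

Suppose that $M$ and $M_m$ lie on different sides of $C$ for infinitely many $m$. Since $T$ is symmetric in $\bar p,\bar p'$, double compactness gives a model of $T$ with one reduct in $C$ and the other outside. This contradicts invariance.
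\end{proof}

\begin{theorem}\label{T:prop}
A class of propositional Kripke points over a finite vocabulary is definable by an intuitionistic formula iff it is invariant and doubly compact.
\end{theorem}
\begin{proof}
Necessity is clear. Let $C$ be invariant and doubly compact. We may assume that $C$ and its complement are non-empty. Each of them is then compact for signed $\bar p$-formulas. To see this, pair a point with a fixed point of the other class in the product order; the reducts of the product are bisimilar to its factors.

Call a theory \emph{ambiguous} if it is the theory both of a point in $C$ and of a point outside $C$. It suffices to show that there is no such theory. Indeed, if $C$ is not definable, Lemma \ref{L:sep} gives $p\in C$ and $p'\notin C$ with $\Th(p)\subseteq\Th(p')$. In the canonical model the second theory is a successor of the first. Since $C$ is closed under successors, one of the two theories is ambiguous.

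Suppose that the set $Z_{-1}$ of ambiguous theories is non-empty. By the first paragraph it is closed in the compact topology generated by signed formulas. For a set $J$ of $n$-types, say that a theory \emph{obeys} $(J,d)$ if it contains $\alpha_\tau\to\beta_\tau\vee\delta_d$ for every $n$-type $\tau\notin J$. This means that successors whose $n$-type is outside $J$ have depth at most $d$.

Recursively, let $J_n$ be a minimal set of $n$-types such that some member of $Z_{n-1}$ obeys $(J_n,d)$ for some $d$. Choose such a $d=d_n$, with $1\le d_0<d_1<\cdots$. Let $Z_n$ be the set of members of $Z_{n-1}$ that obey $(J_n,d_n)$. These sets are closed, non-empty and decreasing, so some theory $t$ belongs to all of them.

By minimality, $J_n$ is exactly the set of $n$-types that occur above $t$ at depths with no finite bound. Hence restriction maps $J_{n+1}$ onto $J_n$. The theory $t$ is ambiguous, so it has infinite depth, and $J_0\ne\varnothing$. Choose $\tau_0$ maximal in $J_0$, and choose $\tau_{n+1}$ maximal among the members of $J_{n+1}$ that restrict to $\tau_n$. Inductively, each $\tau_n$ is maximal in $J_n$. As $t$ obeys $(J_n,d_n)$, condition \eqref{E:star} follows.

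Take rooted models $M\in C$ and $N\notin C$ with theory $t$. By Lemma \ref{L:cap}, for large $m$ we have $M_m\in C$ and $N_m\notin C$, and these two have a common theory $t'$. So $t'$ is ambiguous. By Lemma \ref{L:cap}(1) it obeys $(J_n,d_n)$ for all $n\le m$, and thus $t'\in Z_{m-1}$. But all the remaining worlds of $m$-type $\tau_m$ have depth at most $d_m+1$. So $t'$ obeys $(J_m\setminus\{\tau_m\},d_m+1)$, contrary to the minimality of $J_m$.
\end{proof}

\begin{corollary}
Let a logic on propositional Kripke models contain intuitionistic logic, be closed under renaming of letters, and be compact for countable sets. Then each of its invariant formulas that depends on finitely many letters is equivalent to an intuitionistic formula.
\end{corollary}

Compared with \cite{BO}, this drops TUP, uncountable compactness and closure under connectives. It adds closure under renaming, a standard requirement on abstract logics that is not listed in \cite{BO}.

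\section{The main result}\label{S:Main}

We now show that Theorem \ref{T:prop} has no predicate analogue. All models in this section are Kripke models.

The idea is as follows. The infimum of a descending sequence of worlds can be added to a sufficiently saturated model without changing any intuitionistic truth value. Such a world may omit a type, and so it can be detected by invariant means. We use these worlds to record arbitrary information in a model, and define a quantifier that reads the record. Compactness is then proved by building a model in which the quantifier takes prescribed values, as for Shelah's cofinality quantifier \cite{Sh}. That Kripke models can distinguish class many infinitary formulas goes back to de Jongh \cite{dJ}.

We begin with \emph{monadic} models, whose only letter is a unary $P$. Put
\[
e_0(x)=P(x),\qquad e_{m+1}(x)=\forall u(P(u)\vee(P(u)\to e_m(x))).
\]
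Then $e_m$ implies $e_{m+1}$. Fix objects $a,b$ and consider the worlds where they exist. The \emph{height} of a world is the least $m$ such that it forces $e_m(a)$, or $\infty$ if there is none. Call a world \emph{$(n,k)$-regular} if it forces $r^+_{n,k}(a,b)$ and refutes $r^-_{n,k}(a,b)$, where
\begin{align*}
r^+_{n,k}(x,y)&=e_{n+k+2}(x)\wedge(e_{n+1}(x)\to P(y)),\\
r^-_{n,k}(x,y)&=(P(y)\to e_k(x))\vee(e_{n+2}(x)\to P(y)).
\end{align*}
Such a world has finite height and has a successor of height $>k$ forcing $P(b)$. The least height of its successors refuting $P(b)$ is $n+2$. Put
\[
g_{n,0}=r^+_{n,0}\to r^-_{n,0},\qquad g_{n,k+1}=r^+_{n,k+1}\to r^-_{n,k+1}\vee g_{n,k}.
\]
A world $u$ refutes $g_{n,m}(a,b)$ iff there is a chain $u\le v_m\le\dots\le v_0$ in which each $v_k$ is $(n,k)$-regular. Let
\[
G=\{\forall x\neg\neg P(x)\}\cup\Big\{\neg\forall x\forall y\bigvee_{n\le m}g_{n,m}(x,y)\ \Big|\ m\in\omega\Big\}.
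\]

\begin{lemma}\label{L:G}
$G$ is forced in a model with constant domain.
\end{lemma}
\begin{proof}
Take the poset with a least element, a chain $x_0>x_1>\cdots$, and elements $v_{n,k}$ subject to $v_{n,k+1}<v_{n,k}<x_{n+k+1}$. Stack $\omega$ copies of it, each entirely below the next. Let the objects be the non-empty upsets, with $P(c)$ true exactly on $c$. Every object contains all sufficiently late copies, so $\forall x\neg\neg P(x)$ holds.

In any one copy, let $a$ be the upset generated by $x_0$ and $b$ the upset generated by all the $x_k$. The height of a world is then the greatest size of a chain of its successors outside $a$. So $x_k$ has height $k$, and $v_{n,k}$ has height $n+k+2$ and is $(n,k)$-regular. Every world lies below the least element of some copy, and this gives the other sentences of $G$.
\end{proof}

\begin{definition}\label{D:carry}
Fix objects $a,b$ of a monadic model.
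\begin{enumerate}
\item A world is a gap if the heights of its successors forcing $P(b)$ are all finite but unbounded.
\item The level $\lev(t)$ is the least height of a world $v$ refuting $P(b)$ such that $t\le s\le v$ for some gap $s$. It is $\infty$ if there is no such $v$.
\item Write $t\lhd t'$ if $t\le t'$ and $\lev(t')=\lev(t)+1<\infty$. The rank of $t$ is $\infty$ if an infinite $\lhd$-path starts at $t$. Otherwise it is the least ordinal above the ranks of all $t'$ with $t\lhd t'$. Let $\Rk(t)$ be the set of ranks of the successors of $t$ that have finite level.
\item A world is proper if it has finite level and is not a gap. A proper world $t$ carries the limit ordinal $\rho$ if $\Rk(t')=\{\alpha\mid\alpha<\rho\}$ for every proper $t'\ge t$.
\end{enumerate}
We write $w\Vdash H_\rho$ if no successor of $w$ carries $\rho$, for any $a,b$ in its domain.
\end{definition}

Put $\langle\gamma,\xi,l\rangle=\omega\cdot(1+\Gamma(\gamma,\Gamma(\xi,l)))$, where $\Gamma$ is G\"odel's pairing function on ordinals. This map is injective, its value is a limit ordinal $\ge\gamma$, and every uncountable cardinal is closed under it. Define
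\begin{gather*}
F_\gamma=H_{\langle\gamma,0,0\rangle}\vee H_{\langle\gamma,0,1\rangle},\qquad
X_{\gamma,\xi}=H_{\langle\gamma,\xi,2\rangle}\vee H_{\langle\gamma,\xi,3\rangle},\\
Y_{\gamma,\xi}=H_{\langle\gamma,\xi,4\rangle}\vee H_{\langle\gamma,\xi,5\rangle},\\
\begin{aligned}
\Cert_\gamma={}&\forall x\bigvee_{\xi<\gamma}\big(X_{\gamma,\xi}\wedge(P(x)\leftrightarrow Y_{\gamma,\xi})\big)\\
&\wedge\bigwedge_{\xi<\gamma}\big(X_{\gamma,\xi}\to\exists x(P(x)\leftrightarrow Y_{\gamma,\xi})\big).
\end{aligned}
\end{gather*}
Thus $\Cert_\gamma$ says that the record numbered $\gamma$ lists exactly the upsets $P(x)$.

A formula $\psi(x,\bar a)$ with parameters defines a monadic model, with $\psi(\cdot,\bar a)$ as $P$, on the worlds where $\bar a$ exist. We call this model an \emph{instance}.

\begin{definition}
The logic $\IL(\Q)$ extends intuitionistic predicate logic by a quantifier $\Q$ that binds one variable in one formula. We put $w\Vdash\Q x\psi(x,\bar a)$ iff, in the instance defined by $\psi(x,\bar a)$, the world $w$ forces
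\begin{equation}\label{E:Q}
\Big(\bigwedge G\wedge\Cert_\gamma\Big)\to F_\gamma\qquad\text{for every ordinal }\gamma.
\end{equation}
\end{definition}

Formulas of $\IL(\Q)$ are finite, and the logic is closed under connectives, quantifiers, renaming and substitution.

\begin{lemma}\label{L:inv}
Condition \eqref{E:Q} is invariant on monadic models, and all formulas of $\IL(\Q)$ are invariant.
\end{lemma}
\begin{proof}
Let $(w;\bar c)A(v;\bar d)$ in monadic models, and suppose that $v'\ge v$ carries $\rho$ for $a',b'$. Apply (A4) twice and then (A2), each time with $v'$ as the successor. We get $w'\ge w$ and $a,b\in D_{w'}$ such that $(w';\bar c,a,b)$ and $(v';\bar d,a',b')$ are linked in both directions. With these objects fixed, the two-way links form a bisimulation that respects $P(b)$ and every $e_m(a)$. All the notions of Definition \ref{D:carry} are preserved by such a bisimulation, so $w'$ carries $\rho$. Hence $H_\rho$ is invariant, and therefore so is \eqref{E:Q}.

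The second assertion follows by induction on formulas. If $\psi$ is invariant, an asimulation that links the parameters of $\Q x\psi$ induces an asimulation between the two instances.
\end{proof}

The next lemma writes the record. Its point is that all instances satisfying $G$ read the same record.

\begin{lemma}\label{L:code}
Let $M$ be a Kripke model that is $\aleph_1$-saturated as a first-order structure, with set of worlds $W$. There is an uncountable cardinal $\kappa$ with the following property. Suppose an upset $S_\rho\subseteq W$ is given for each limit ordinal $\rho$, with $S_\rho=\varnothing$ for $\rho<\kappa$ and $S_\rho=W$ for all large $\rho$. Then there is a Kripke model $M^+$ with the same vocabulary and objects, in which each world $t$ has a shadow $t_0\ge t_1\ge\cdots$ in $W$, such that:
\begin{enumerate}
\item every constant sequence is a shadow, and if $t_k\le w$ then $t$ has a successor with constant shadow $w$;
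\item $D_t=\bigcap_kD_{t_k}$, and for intuitionistic $\varphi$ and $\bar a\in D_t$ we have $t\Vdash\varphi(\bar a)$ iff $t_k\Vdash\varphi(\bar a)$ for all $k$;
\item if $t$ forces $G$ in an instance defined by an atomic formula, and $S_\rho=S_{\rho'}=S$ with $\rho\ne\rho'$, then in this instance $t\Vdash H_\rho\vee H_{\rho'}$ iff $t_k\in S$ for all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Instances in this proof are defined by atomic formulas. A \emph{site} $\sigma$ consists of:
\begin{itemize}
\item an instance $\pi_\sigma$ of $M$ and a world $u_\sigma$, the \emph{base}, that forces $G$ in it;
\item objects $a_\sigma,b_\sigma\in D_{u_\sigma}$;
\item worlds $v^\sigma_{n,k}\ge u_\sigma$, for $n,k\in\omega$, such that $v^\sigma_{n,k+1}\le v^\sigma_{n,k}$ and $v^\sigma_{n,k}$ is $(n,k)$-regular for $\pi_\sigma,a_\sigma,b_\sigma$.
\end{itemize}
If $w$ forces $G$ in $\pi$, then there is a site for $\pi$ with base above $w$. Indeed, the requirements form a type in countably many variables, and $G$ makes it finitely satisfiable. Let $\lambda$ be an infinite cardinal bounding $|W|$ and the number of sites, and put $\kappa=\lambda^+$.

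\emph{Construction.} The model $M^+$ has three kinds of worlds.
\begin{itemize}
\item \emph{Ordinary} worlds $(\varnothing,w)$ for $w\in W$, and $(\sigma,w)$ for each site $\sigma$ and $w\ge u_\sigma$. Their shadow is constantly $w$.
\item \emph{Limit} worlds $s_{\sigma,n}$, with shadow $(v^\sigma_{n,k})_{k\in\omega}$.
\item For each site $\sigma$ and each $\rho$ with $S_\rho\ne W$, a \emph{tag} $T_{\sigma,\rho}$ consisting of nodes $(\alpha,n)$ with $\alpha<\rho$ and $n\in\omega$. We call $n$ the \emph{row} of the node. The shadow of every node is constantly $u_\sigma$.
\end{itemize}
The order is the reflexive and transitive closure of the following relations.
\begin{enumerate}
\item[(O1)] $(\sigma,w)\le(\sigma,w')$ if $w\le w'$, where $\sigma$ may be $\varnothing$.
\item[(O2)] $s_{\sigma,n}\le(\sigma,v^\sigma_{n,k})$ for all $k$.
\item[(O3)] The node $(\alpha,n)$ of $T_{\sigma,\rho}$ lies below $(\sigma,u_\sigma)$ and below $s_{\sigma,m}$ for all $m\ge n$. Within its tag it lies below $(\beta,n+1)$ for $\beta<\alpha$, and below all nodes in rows $\ge n+2$.
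\item[(O4)] $(\sigma,w)$ lies below all nodes of $T_{\sigma',\rho}$ if $w\notin S_\rho$, $w\le u_{\sigma'}$, and either $\sigma=\varnothing$ or $u_{\sigma'}$ forces $P(a_\sigma)$ in $\pi_\sigma$.
\end{enumerate}
The base $u_\sigma$ refutes $P(a_\sigma)$. So a step (O4) out of a site strictly raises the base, and the order is antisymmetric. Define domains and atoms by the rule in (2).

\emph{Proof of (1) and (2).} Assertion (1) is immediate, with an ordinary world as the successor. We also have
\begin{equation}\label{E:forth}
\text{if $t\le t'$, then every $t'_l$ lies above some $t_k$,}
\end{equation}
since this holds for (O1)--(O4) and is transitive. It follows that domains increase and atoms persist. Domains are non-empty, as $D_{u_\sigma}\subseteq D_{s_{\sigma,n}}$.

Now prove (2) by induction on $\varphi$. For $\to$ and $\forall$, one direction uses (1) and the other uses \eqref{E:forth}. For $\vee$, one disjunct is forced at infinitely many $t_k$, hence at all of them. For $\exists$, a witness at $t_k$ is also a witness at $t_0,\dots,t_{k-1}$, so by saturation a single object is a witness at every $t_k$. The other cases are trivial.

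For (3) we need four claims. In them we fix an arbitrary instance $\pi$ and arbitrary objects $a,b$, and consider only worlds where these objects and the parameters of $\pi$ exist.

\emph{Claim 1. Only limit worlds can be gaps.} Let $t$ have constant shadow $w$, and suppose its successors forcing $P(b)$ have unbounded heights. Then $t$ refutes $P(b)\to e_m(a)$ for all $m$, and so does $w$. By saturation, $w$ has a successor of infinite height forcing $P(b)$. By (1) and (2), so does $t$.

All nodes in row $n$ of the tags of $\sigma$ have the same successors outside their own tags. By Claim 1 they therefore have a common level $\ell_\sigma(n)$, which is non-decreasing in $n$. Call $n$ a \emph{unit step} for $\sigma$ if $\ell_\sigma(n+1)=\ell_\sigma(n)+1<\infty$. Call $\sigma$ \emph{live} if all large $n$ are unit steps.

\emph{Claim 2. If all $n\ge n_0$ are unit steps for $\sigma$, then every node of $T_{\sigma,\rho}$ in a row $\ge n_0$ carries $\rho$.} The world $(\sigma,u_\sigma)$ lies above all rows, so it and its successors have infinite level. Let $n\ge n_0$. We have $\ell_\sigma(n)=\min(\lev(s_{\sigma,n}),\ell_\sigma(n+1))$, so $s_{\sigma,n}$ has level $\ell_\sigma(n)$. Its strict successors have infinite level, so it is a gap and has rank $0$. The $\lhd$-successors of $(\alpha,n)$ are $s_{\sigma,n+1}$ and the nodes $(\beta,n+1)$ with $\beta<\alpha$. By induction on $\alpha$, the rank of $(\alpha,n)$ is $1+\alpha$. Each node lies below complete later rows, so its set $\Rk$ is exactly $\rho$. Its proper successors are nodes of the same tag, and the claim follows.

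\emph{Claim 3. If $\pi,a,b$ are those of the site $\sigma$, then every node of $T_{\sigma,\rho}$ carries $\rho$.} By (O4), any limit world above $(\sigma,u_\sigma)$ belongs to a site whose base forces $P(a)$. All its successors have height $0$, so it is not a gap. Thus there is no gap above $(\sigma,u_\sigma)$.

The strict successors of $s_{\sigma,n}$ are the worlds above some $(\sigma,v^\sigma_{n,k})$, and $s_{\sigma,n}$ itself refutes $P(b)$. By regularity and (2), $s_{\sigma,n}$ is a gap of level $n+2$. Hence $\ell_\sigma(n)=n+2$ for all $n$, and Claim 2 applies.

\emph{Claim 4. If $t$ carries $\rho\ge\kappa$, then $t$ lies below a node of some $T_{\sigma,\rho}$.} Suppose first that $t$ lies below a node of a tag $T_{\sigma,\rho'}$ with $\sigma$ live. By Claim 2, $t$ has a proper successor $t'$ in this tag with $\Rk(t')=\rho'$. So $\rho'=\rho$, as required.

Suppose instead that $t$ lies below no tag of a live site. For a site $\sigma$ that is not live, let $k(n)$ be the least $k\ge0$ such that $n+k$ is not a unit step. Call two nodes $(\alpha,n)$ and $(\beta,n)$ of tags of $\sigma$ \emph{similar} if $\min(\alpha,k(n))=\min(\beta,k(n))$. The two tags may differ. Every other world is similar only to itself.

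Similarity is a bisimulation for $\lhd$. Indeed, let $(\alpha,n)$ and $(\beta,n)$ be similar. A $\lhd$-move from $(\alpha,n)$ that leaves its tag can be copied exactly. A move to $(\alpha',m)$ inside the tag is answered by $(\min(\alpha',k(m)),m)$. This answer is clearly available if $m\ge n+2$. If $m=n+1$, then $n$ is a unit step, so $k(n)=k(n+1)+1$. Since $\alpha'<\alpha$, we get
\[
\min(\alpha',k(n+1))<\min(\alpha,k(n))\le\beta,
\]
and the answer is again available. Similar worlds therefore have the same rank. The successors of $t$ fall into at most $\lambda$ similarity classes, so $|\Rk(t)|\le\lambda$. This contradicts $\rho\ge\kappa$.

\emph{Proof of (3).} Let $t$ force $G$ in $\pi$. Suppose first that $w=t_k\notin S_\rho$ for some $k$. Then $t$ lies below an ordinary world $(\sigma,w)$, and $w$ forces $G$ in $\pi$. If $\sigma\neq\varnothing$, then $w$ forces $\forall x\neg\neg P(x)$ in $\pi_\sigma$, so some $w'\ge w$ forces $P(a_\sigma)$ in $\pi_\sigma$. If $\sigma=\varnothing$, put $w'=w$. Choose a site $\sigma'$ for $\pi$ with base above $w'$. By (O4), $t$ lies below $T_{\sigma',\rho}$, and Claim 3 gives $t\nVdash H_\rho$.

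Now suppose that all $t_k$ lie in $S_\rho$ and yet $t\nVdash H_\rho$. Then $S_\rho\ne\varnothing$, so $\rho\ge\kappa$. By Claim 4, $t$ lies below a node of some $T_{\sigma,\rho}$. This tag can be entered only through (O4), from a world with shadow outside $S_\rho$. By \eqref{E:forth}, no such world lies above $t$. Hence $t$ belongs to $T_{\sigma,\rho}$ itself. This can happen for at most one $\rho$, and (3) follows.
\end{proof}

We can now reduce $\IL(\Q)$ to intuitionistic logic. For each formula $\psi$ of $\IL(\Q)$ add a letter $[\psi]$, whose arguments are the free variables of $\psi$. Let $\mathrm{Ax}$ consist of the universal closures of the following intuitionistic formulas.
\begin{enumerate}
\item[(Q0)] $[\psi]\leftrightarrow\psi$ for atomic $\psi$ and for $\bot$, and the equivalences saying that brackets commute with $\wedge,\vee,\to,\forall,\exists$.
\item[(Q1)] $(G_0\to[\Q x\psi])\to[\Q x\psi]$, where $G_0$ is a finite conjunction of members of $G$ with $[\psi]$, as a predicate of $x$, in place of $P$.
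\item[(Q2)] $\forall x\exists y([\psi]\leftrightarrow[\chi])\wedge\forall y\exists x([\psi]\leftrightarrow[\chi])\to([\Q x\psi]\leftrightarrow[\Q y\chi])$, where the variables on the $\psi$ side and the $\chi$ side are renamed apart.
\end{enumerate}
When the antecedent of (Q2) is forced at a world, we say that the two instances \emph{agree} there.

\begin{lemma}\label{L:ax}
Every Kripke model forces $\mathrm{Ax}$ when each $[\psi]$ is interpreted as $\psi$. Conversely, for every Kripke point $p$ forcing $\mathrm{Ax}$ there is a Kripke point that forces exactly those $\psi$ for which $p$ forces $[\psi]$.
\end{lemma}
\begin{proof}
In the first assertion (Q0) is clear. If \eqref{E:Q} fails at a world, then it fails at a successor forcing $G$, which gives (Q1). Suppose two instances agree at $w$. For $v\ge w$, link $(v;\bar c)$ and $(v;\bar d)$ in both directions when $v\Vdash\psi(c_i)\leftrightarrow\chi(d_i)$ for all $i$. This is an asimulation between the instances, so (Q2) follows from Lemma \ref{L:inv}.

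For the converse, take $p$ rooted and pass to an $\aleph_1$-saturated elementary extension $M$. Then $\mathrm{Ax}$ is forced everywhere in $M$. Let $\kappa$ be given by Lemma \ref{L:code}. To the instances $[\psi](x,\bar a)$ assign pairwise distinct ordinals $\gamma\ge\kappa$, large enough that all objects can be listed, with repetitions, as $(c_\xi)_{\xi<\gamma}$. For the ordinal $\gamma$ assigned to $[\psi](x,\bar a)$ and for $\xi<\gamma$ put
\begin{align*}
S_{\langle\gamma,0,0\rangle}=S_{\langle\gamma,0,1\rangle}&=\{w\mid\bar a\in D_w,\ w\Vdash[\Q x\psi](\bar a)\},\\
S_{\langle\gamma,\xi,2\rangle}=S_{\langle\gamma,\xi,3\rangle}&=\{w\mid\bar a,c_\xi\in D_w\},\\
S_{\langle\gamma,\xi,4\rangle}=S_{\langle\gamma,\xi,5\rangle}&=\{w\mid\bar a,c_\xi\in D_w,\ w\Vdash[\psi](c_\xi,\bar a)\}.
\end{align*}
Put $S_\rho=\varnothing$ for $\rho<\kappa$, and $S_\rho=W$ in all remaining cases. Form $M^+$. By Lemma \ref{L:code}(2), it forces $\mathrm{Ax}$ everywhere.

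Let $t$ force $G$ in an instance $[\chi](y,\bar b)$ of $M^+$. Parts (2) and (3) of Lemma \ref{L:code} apply to $t$ and all its successors, and give the following in this instance.
\begin{itemize}
\item If $\gamma<\kappa$, then every $X_{\gamma,\xi}$ with $\xi<\gamma$ fails at $t$, and so does $\Cert_\gamma$.
\item If $\gamma\ge\kappa$ is not assigned to any instance, then $t\Vdash F_\gamma$.
\item If $\gamma$ is assigned to $[\psi](x,\bar a)$, then $t\Vdash\Cert_\gamma$ iff $\bar a\in D_t$ and the two instances agree at $t$. In that case $t\Vdash F_\gamma$ iff $t\Vdash[\Q x\psi](\bar a)$.
\end{itemize}

We claim that a world $t$ of the instance $[\chi](y,\bar b)$ forces $[\Q y\chi](\bar b)$ iff \eqref{E:Q} holds at $t$ in this instance. Suppose \eqref{E:Q} fails. Then some $t'\ge t$ forces $G$ and $\Cert_\gamma$ and refutes $F_\gamma$. So $\gamma$ is assigned to an instance $[\psi](x,\bar a)$ that agrees with ours at $t'$, and $t'$ refutes $[\Q x\psi](\bar a)$. By (Q2), $t'$ refutes $[\Q y\chi](\bar b)$, and hence so does $t$.

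Suppose conversely that $t$ refutes $[\Q y\chi](\bar b)$. Then some $t_k$ refutes it. By (Q1) and saturation, some $w\ge t_k$ refutes it and forces all of $G$ in our instance. Take $t'\ge t$ with constant shadow $w$, and let $\gamma$ be the ordinal assigned to our instance. Then $t'$ forces $G$ and $\Cert_\gamma$ and refutes $F_\gamma$. This proves the claim.

By the claim and (Q0), induction on $\psi$ shows that $\psi$ and $[\psi]$ are equivalent throughout $M^+$. The required point is a world whose constant shadow is the world of $p$, taken with the objects of $p$.
\end{proof}

\begin{theorem}\label{T:main}
Over all Kripke models, and also over Kripke models with constant domain, the logic $\IL(\Q)$ has the following properties.
\begin{enumerate}
\item All its formulas are invariant under asimulations.
\item It is compact, for sets of any cardinality.
\item Every satisfiable countable set of its signed formulas has a countable model.
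\item Its valid formulas in a recursive vocabulary are recursively enumerable.
\item The sentence $\Q xP(x)$ is not equivalent to any intuitionistic sentence.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Lemma \ref{L:inv}. By Lemma \ref{L:ax}, a set of signed formulas is satisfiable iff its bracketed version is satisfiable together with the recursive set $\mathrm{Ax}$. Under the standard translation this is a question of first-order satisfiability, which gives (2) and (4).

For (3), we check that forcing in $\IL(\Q)$ is absolute for transitive models $N$ of a large enough finite part of ZFC. Heights, gaps and levels are plainly absolute. So are ranks, since the well-founded part of a relation and its rank function are absolute. An ordinal carried in a Kripke model belonging to $N$ therefore lies in $N$. Hence $F_\gamma$ holds everywhere for $\gamma\notin N$, while for $\gamma\in N$ the formula in \eqref{E:Q} is absolute.

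Now take a satisfiable countable set of signed formulas, which we may assume hereditarily countable. By reflection and the Mostowski collapse, it is satisfiable in the sense of some countable transitive $N$. The witness in $N$ is a countable model of the set.

For (5), take the model of Lemma \ref{L:G} and interpret the letters $[\psi]$ by recursion, following (Q0), in two ways. In the first, every $[\Q x\psi]$ is true wherever its parameters exist. In the second, $[\Q x\psi]$ is true at $w$ iff no successor of $w$ forces $G$ in the instance $[\psi]$. Both interpretations satisfy (Q1). Both satisfy (Q2), since instances that agree at a world force the same sentences there and above. The letter $[\Q xP(x)]$ is true in the first interpretation and false in the second. Lemma \ref{L:ax} now gives two points that force the same intuitionistic sentences and differ on $\Q xP(x)$.
\end{proof}

In particular, the class defined by $\Q xP(x)$ is invariant, and both it and its complement are compact for signed intuitionistic formulas. So $\nu$ cannot be omitted from Theorem \ref{T:pred}(b). Likewise, TUP cannot be omitted from the identity-free theorems of \cite{OBZ}. Nor can it be replaced there by the L\"owenheim--Skolem property, by recursive enumerability, or by both.\footnote{The models of \cite{OBZ} may have constants, and homomorphisms between domains instead of inclusions. Neither affects the argument. Constants behave as parameters, and the definition of $\Q$ and the first half of Lemma \ref{L:ax} carry over. A set of identity-free signed intuitionistic formulas that has such a model also has one of ours, with constant domain if the homomorphisms are onto.}

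\section{Conclusion and further research}\label{S:End}

Theorems \ref{T:prop} and \ref{T:main} show that the role of TUP depends on the vocabulary. With propositional letters only, compactness and invariance force intuitionistic definability in any logic closed under renaming. With one unary predicate they do not. The difference lies in the worlds of finite depth. In the propositional case every world has such successors, and they are determined by their theories. The sentences $G$ instead allow information to be recorded above every world. Theorem \ref{T:pred} shows that the ability to name worlds restores the characterization.

We leave three questions open. The quantifier $\Q$ uses all ordinals, and we do not know whether a counterexample can be defined by a single formula of $L_{\infty\omega}$. Theorem \ref{T:pred} uses compactness for sets of size continuum, and countable compactness together with renaming might suffice. Finally, it would be interesting to know whether Theorem \ref{T:prop} extends to $\mathsf{S4}$ and to bi-intuitionistic logic. The latter would answer the question raised in \cite{OB}.

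\end{document}
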